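\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\mA}{\mathcal A}
\newcommand{\mV}{\mathcal V}
\newcommand{\med}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{A direct proof of the continuous dependence estimate for viscous Hamilton-Jacobi equations on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimate of Camilli and Marchi for the $C^2$-distance between the solutions of two viscous Hamilton-Jacobi equations on a network $\G$. The edges are ordered by the maximum that a function attains on them, and its derivative is then bounded one edge at a time by the Kirchhoff condition and Gronwall's inequality. The argument covers the discounted and the ergodic problem together and gives an explicit constant. It needs neither the differentiability of the Hamiltonians nor the H\"older seminorms that appear in the original estimate.
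\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification:} 35R02, 35B30, 35B45, 34B45.}

\section{Introduction}
The optimal control of a diffusion on a network leads to a viscous Hamilton-Jacobi (HJ for short) equation on each edge, with Kirchhoff conditions at the vertices; see \cite{adlt,cms} for the basic theory. When the equation is part of a larger problem, one needs to know how much its solution changes with the coefficients.

Camilli and Marchi \cite[Theorem 3.4]{cm} answered this question with an estimate in the $C^2$-norm that is uniform in the discount factor, and they applied it to quasi-stationary Mean Field Games and to homogenization. Their proof, modelled on the periodic case treated by Marchi \cite{marchi}, is by contradiction and compactness. It relies on uniform $C^{2,\theta}$ bounds, on a comparison principle, on a strong maximum principle and, for the ergodic problem, on the vanishing discount limit.

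Here we prove the estimate directly, without any of these results. We show that a function $u$ which satisfies the Kirchhoff conditions and
\[
|-\mu_\alpha\partial^2u+\lambda u+c|\le K|\partial u|+\delta
\]
has first and second derivatives of order $\delta$, uniformly in $\lambda\ge0$ and $c\in\R$. This fact is then used twice:
\begin{description}
\item[(i)] for one of the two solutions, to bound its derivative;
\item[(ii)] for the difference of the two solutions, to obtain the theorem.
\end{description}
The reason behind it is the following. At the point of an edge where $u$ is largest, either the derivative vanishes, or the Kirchhoff condition provides another edge on which $u$ climbs higher, with a slope at least a fixed fraction as large. The slope on each edge is therefore controlled by the slopes on the higher edges, and an induction starting from the top bounds them all.

The individual ingredients have precedents. The study of a maximum point located at a vertex is the usual one for Kirchhoff conditions \cite{adlt,cms}. Bounding $u'$ on an interval from a bound for $u''$ in terms of $u'$ is a classical device for ordinary differential equations \cite{nagumo}. The closest idea we know is due to Matano and Jimbo \cite[Sect.~3.7]{mj}, who follow paths along which a solution increases to obtain gradient bounds for a bistable reaction-diffusion equation, without drift, on a metric graph. The contribution of this note is Lemma~\ref{lem:estimate} and the resulting proof of the theorem of \cite{cm}.

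The note has the following structure. Sect.~\ref{sec:network} collects the notation. Sect.~\ref{sec:estimate} contains the estimate and its complete proof. The Appendix, on which that proof does not depend, deduces the existence of the solutions from the same lemma.

\section{The network $\G$: setting and notation}\label{sec:network}
Let $\G\subset\R^N$ be a connected network with a finite set of vertices $\mV=\{\nu_i:\,i\in I\}$ and $n$ edges $\G_\alpha$, $\alpha\in\mA$. Each edge is a closed segment joining two vertices, and two edges can meet only at a common endpoint. We write $\ell_\alpha$ for the length of $\G_\alpha$ and $\ell=\sum_\alpha\ell_\alpha$ for the total length. The indices of the edges containing $\nu_i$ form the set $\mA_i$.

We identify $\G_\alpha$ with $[0,\ell_\alpha]$ by arc length. The restriction of a function $u$ to this interval is $u_\alpha$, and $\partial u$, $\partial^2u$ stand for $u_\alpha'$, $u_\alpha''$ on each edge. At an endpoint $\nu_i$ of $\G_\alpha$, the \emph{outward derivative} $\partial_\alpha u(\nu_i)$ is $-u_\alpha'(0)$ if $\nu_i$ corresponds to $0$, and $u_\alpha'(\ell_\alpha)$ if it corresponds to $\ell_\alpha$. Thus $\partial_\alpha u(\nu_i)<0$ implies that $u>u(\nu_i)$ at the points of $\G_\alpha\setminus\{\nu_i\}$ close to $\nu_i$.

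The space $PC(\G)$ consists of the families $(g_\alpha)_{\alpha\in\mA}$ with $g_\alpha\in C([0,\ell_\alpha])$, with no matching at the vertices. Its norm is $\|g\|_\infty=\max_\alpha\|g_\alpha\|_\infty$. The space $C^m(\G)$ consists of the functions $u$ that are continuous on the whole of $\G$ and have $u_\alpha\in C^m([0,\ell_\alpha])$ for every $\alpha$. We set
\[
\|u\|_{C^m(\G)}=\sum_{\alpha\in\mA}\sum_{k=0}^m\|u_\alpha^{(k)}\|_\infty,
\qquad
\med u=\frac1\ell\sum_{\alpha\in\mA}\int_0^{\ell_\alpha}u_\alpha(y)\,dy .
\]
Any two points of $\G$ are joined by a path of length at most $\ell$, so
\begin{equation}\label{eq:osc}
\|u-\med u\|_\infty\le\ell\,\|\partial u\|_\infty\qquad\text{for }u\in C^1(\G).
\end{equation}

\begin{remark}
In \cite{cm} the connectedness of $\G$ is implicit, and $\med u$ is written without the factor $1/\ell$. It is used there as a mean value, since the proof needs $\med{u-\med u}=0$. This is the only possible reading when $\ell\ne1$: otherwise the constant solutions $0$ and $-1/\lambda$, corresponding to the Hamiltonians $0$ and $1$, would violate the estimate as $\lambda\to0$.
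\end{remark}

\section{The continuous dependence estimate}\label{sec:estimate}
For $\lambda\ge0$, we study the pairs $(v,\rho)\in C^2(\G)\times\R$ such that
\begin{equation}\label{eq:HJ}
-\mu_\alpha\partial^2v+H(x,\partial v)+F(x)+\lambda v+\rho=0,\qquad x\in\G_\alpha\setminus\mV,\ \alpha\in\mA,
\end{equation}
together with the Kirchhoff conditions
\begin{equation}\label{eq:Kir}
\sum_{\alpha\in\mA_i}\gamma_{i\alpha}\mu_\alpha\,\partial_\alpha v(\nu_i)=0,\qquad i\in I.
\end{equation}
Continuity at the vertices is part of the definition of $C^2(\G)$. The \emph{discounted problem} is the case $\lambda>0$, $\rho=0$. The \emph{ergodic problem} is the case $\lambda=0$, with the normalization $\med v=0$. On the edge $\G_\alpha$ the Hamiltonian is
\begin{equation}\label{eq:H}
H_\alpha(x,p)=\sup_{a\in A}\{-b_\alpha(x,a)p-f_\alpha(x,a)\},
\end{equation}
where $A$ is a compact metric space. Our hypotheses are:
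\begin{itemize}
\item[(H1)] the constants $\mu_\alpha$, $\gamma_{i\alpha}$ are positive, and $\sum_{\alpha\in\mA_i}\gamma_{i\alpha}\mu_\alpha=1$ for each $i\in I$;
\item[(H2)] $b_\alpha,f_\alpha\in C(\G_\alpha\times A)$, $F\in PC(\G)$ and, for some $K>0$ and $K_F\ge0$,
\[
|b_\alpha|\le K,\qquad |f_\alpha|\le K,\qquad |F_\alpha|\le K_F\qquad\text{for all }\alpha\in\mA.
\]
\end{itemize}
With $\mu_0=\min_\alpha\mu_\alpha$ and $\kappa=\min_{i\in I,\,\alpha\in\mA_i}\gamma_{i\alpha}\mu_\alpha\in(0,1]$, we define
\begin{equation}\label{eq:constants}
\Lambda=2\kappa^{-n}e^{K\ell/\mu_0},\qquad
C_1=n\Lambda\Big(\frac{1+\ell}{K}+\frac1{\mu_0}\Big).
\end{equation}

The next statement is known in the setting of \cite{cm} (see \cite{adlt,cms}). It is not used in this section, and a proof is given in the Appendix.

\begin{proposition}\label{prop:existence}
Under (H1) and (H2), the discounted problem and the ergodic problem each have exactly one solution.
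\end{proposition}

We need two lemmas. The first one is the only place where the Kirchhoff conditions enter.

\begin{lemma}\label{lem:vertex}
Let $u\in C^1(\G)$ satisfy \eqref{eq:Kir}, and let $\bar x$ be a maximum point of $u$ on an edge $\G_\alpha$. Then either $u_\alpha'(\bar x)=0$, or $\bar x$ belongs to an edge $\G_\beta$ such that
\[
\max_{\G_\beta}u>\max_{\G_\alpha}u\qquad\text{and}\qquad \kappa\,|u_\alpha'(\bar x)|\le|u_\beta'(\bar x)|.
\]
\end{lemma}
\begin{proof}
If $u_\alpha'(\bar x)\ne0$, then $\bar x$ is a vertex $\nu_i$ and $\partial_\alpha u(\nu_i)>0$. Choose $\beta\in\mA_i$ for which $\partial_\beta u(\nu_i)$ is smallest. By \eqref{eq:Kir} this number is negative, so $u$ exceeds $u(\nu_i)$ somewhere on $\G_\beta$. By \eqref{eq:Kir} and (H1),
\[
\kappa\,\partial_\alpha u(\nu_i)\le\gamma_{i\alpha}\mu_\alpha\partial_\alpha u(\nu_i)
=-\sum_{\sigma\in\mA_i\setminus\{\alpha\}}\gamma_{i\sigma}\mu_\sigma\partial_\sigma u(\nu_i)\le|\partial_\beta u(\nu_i)|.\qedhere
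\]
\end{proof}

The second lemma is the a priori bound announced in the Introduction.

\begin{lemma}\label{lem:estimate}
Let $\lambda,\delta\ge0$ and $c\in\R$. Suppose that $u\in C^2(\G)$ satisfies \eqref{eq:Kir} and
\begin{equation}\label{eq:ineq}
|-\mu_\alpha\partial^2u+\lambda u+c|\le K|\partial u|+\delta\qquad\text{in }\G_\alpha\setminus\mV,\ \alpha\in\mA.
\end{equation}
Then
\[
\|\lambda u+c\|_\infty\le\delta,\qquad \|\partial u\|_\infty\le\Lambda\delta/K,\qquad \|u-\med u\|_{C^2(\G)}\le C_1\delta .
\]
\end{lemma}
\begin{proof}
By continuity, \eqref{eq:ineq} holds on each closed edge.

\smallskip\noindent\textit{Step 1: the term $\lambda u+c$.}
Let $\bar x\in\G_\alpha$ be a maximum point of $u$ on the whole of $\G$. Lemma~\ref{lem:vertex} gives $u_\alpha'(\bar x)=0$. Hence $u_\alpha''(\bar x)\le0$ by Taylor's formula, even if $\bar x$ is an endpoint. From \eqref{eq:ineq} at $\bar x$ we get $\lambda u+c\le\lambda u(\bar x)+c\le\delta$ on $\G$. The same argument applies to $(-u,-c)$, so $|\lambda u+c|\le\delta$.

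\smallskip\noindent\textit{Step 2: along one edge.}
Set $q_\alpha=K|u_\alpha'|+2\delta$. By \eqref{eq:ineq} and Step 1,
\begin{equation}\label{eq:second}
\mu_0|u_\alpha''|\le q_\alpha .
\end{equation}
The Lipschitz function $q_\alpha$ thus satisfies $|q_\alpha'|\le(K/\mu_0)\,q_\alpha$ almost everywhere, and Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
\max q_\alpha\le e^{K\ell_\alpha/\mu_0}\min q_\alpha .
\end{equation}

\noindent\textit{Step 3: from edge to edge.}
Number the edges so that
\[
\max_{\G_1}u\ge\max_{\G_2}u\ge\dots\ge\max_{\G_n}u,
\]
and set $Q_0=2\delta$ and $Q_\alpha=\max\{Q_{\alpha-1},\max q_\alpha\}$ for $\alpha=1,\dots,n$. Let $\bar x$ be a maximum point of $u$ on $\G_\alpha$. By Lemma~\ref{lem:vertex}, either $q_\alpha(\bar x)=2\delta$, or $\kappa\,q_\alpha(\bar x)\le q_\beta(\bar x)$ for some $\beta<\alpha$. In both cases $\min q_\alpha\le\kappa^{-1}Q_{\alpha-1}$, so \eqref{eq:gronwall} yields
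\[
Q_\alpha\le\kappa^{-1}e^{K\ell_\alpha/\mu_0}\,Q_{\alpha-1},\qquad\alpha=1,\dots,n.
\]
Therefore $Q_n\le\Lambda\delta$. This gives $\|\partial u\|_\infty\le\Lambda\delta/K$ and, by \eqref{eq:second}, $\|\partial^2u\|_\infty\le\Lambda\delta/\mu_0$. The bound for the $C^2$-norm now follows from \eqref{eq:osc}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume (H1) and let $\lambda\ge0$. For $j=1,2$, let $b^j$, $f^j$, $F^j$ satisfy (H2) with the same constants $K$, $K_F$, and let $H^j$ be given by \eqref{eq:H}. Let $(v_j,\rho_j)$ solve \eqref{eq:HJ}--\eqref{eq:Kir} with data $H^j$, $F^j$, and set $w_j=v_j-\med{v_j}$ and
\[
D=\max_{\alpha\in\mA}\Big(\max_{x,a}|b^1_\alpha-b^2_\alpha|+\max_{x,a}|f^1_\alpha-f^2_\alpha|+\max_x|F^1_\alpha-F^2_\alpha|\Big).
\]
Then, with $R=\Lambda(K+K_F)/K$ and $C_0=C_1R$,
\begin{equation}\label{eq:main}
\|w_1-w_2\|_{C^2(\G)}\le C_0D,\qquad \|\lambda(v_1-v_2)+\rho_1-\rho_2\|_\infty\le RD .
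\end{equation}
The constants do not depend on $\lambda$. In particular, \eqref{eq:main} holds for the discounted problem and for the ergodic problem, where $w_j=v_j$.
\end{theorem}
\begin{proof}
Since $|H^2(x,p)+F^2(x)|\le K|p|+K+K_F$, the function $v_2$ satisfies \eqref{eq:ineq} with $c=\rho_2$ and $\delta=K+K_F$. Lemma~\ref{lem:estimate} gives $\|\partial v_2\|_\infty\le R$.

Now let $u=v_1-v_2$, which satisfies \eqref{eq:Kir}. Subtract the two equations and use $|\sup\phi-\sup\psi|\le\sup|\phi-\psi|$. On each edge we find
\begin{align*}
|-\mu_\alpha\partial^2u&+\lambda u+\rho_1-\rho_2|\\
&\le\sup_{a\in A}\big|b^1_\alpha\,\partial u+(b^1_\alpha-b^2_\alpha)\,\partial v_2+f^1_\alpha-f^2_\alpha\big|+|F^1_\alpha-F^2_\alpha|\\
&\le K|\partial u|+RD,
\end{align*}
because $R\ge1$. Lemma~\ref{lem:estimate}, with $c=\rho_1-\rho_2$ and $\delta=RD$, gives \eqref{eq:main}.
\end{proof}

\begin{remark}
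Theorem~\ref{thm:main} contains \cite[Theorem 3.4]{cm}. That result assumes in addition that $b^j$, $f^j$ are Lipschitz in $x$, that $F^j$ is $\theta$-H\"older on each edge, and that $H^j_\alpha$ is bounded in $C^{1,\tau}(\G_\alpha\times(-\bar K,\bar K))$, where $\bar K$ is an a priori bound for the solutions. Its conclusion, for $\lambda\in(0,1)$ and for the ergodic problem, is
\[
\|w_1-w_2\|_{C^2(\G)}\le C_0D+\max_\alpha\,[H^1_\alpha-H^2_\alpha]_{1,\G_\alpha\times(-\bar K,\bar K)}+\max_\alpha\,[F^1_\alpha-F^2_\alpha]_{\theta,\G_\alpha},
\]
where the brackets are the Lipschitz and H\"older seminorms. By \eqref{eq:main}, the additional assumptions and the two seminorms can be dropped. The $L^\infty$ estimate of \cite[Remark 3.5]{cm} follows as well.
\end{remark}

\begin{remark}
The form \eqref{eq:H} is not essential. Let $H^1$, $H^2$ be any Hamiltonians, with $F^j$ absorbed in $H^j$. Suppose that $\|\partial v_j\|_\infty\le M$ for $j=1,2$ and that $H^1(x,\cdot)$ is $K$-Lipschitz on $[-M,M]$ for every $x$. Then $v_1-v_2$ satisfies \eqref{eq:ineq} with $c=\rho_1-\rho_2$ and $\delta=\sup_{x,\,|p|\le M}|H^1(x,p)-H^2(x,p)|$. Hence $\|w_1-w_2\|_{C^2(\G)}\le C_1\delta$.
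\end{remark}

\begin{remark}
The exponential growth of $C_0$ in $K$ cannot be avoided. On the single edge $[-1,1]$ take $\mu=1$, $\lambda=0$, $b^j=Kx$, $f^j=0$, $F^1=x$ and $F^2=0$, so that $D=1$. The solutions are given by $\rho_1=\rho_2=0$, $v_2=0$ and $v_1'(x)=(1-e^{K(1-x^2)/2})/K$. Any admissible constant is therefore at least $(e^{K/2}-1)/K$.
\end{remark}

\appendix
\section{Appendix}
\begin{proof}[Proof of Proposition \ref{prop:existence}]
Uniqueness is the case $D=0$ of \eqref{eq:main}. For existence, it is enough to find, for each $\lambda\ge0$, a solution $(w,c)$ of \eqref{eq:HJ}--\eqref{eq:Kir} with $\med w=0$. Indeed, this solves the ergodic problem if $\lambda=0$, while $w+c/\lambda$ solves the discounted problem if $\lambda>0$.

Given $g\in PC(\G)$, we first look for $(w,c)\in C^2(\G)\times\R$ satisfying \eqref{eq:Kir} and
\[
-\mu_\alpha\partial^2w+\lambda w+c=g\quad\text{on each edge},\qquad\med w=0.
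\]
After solving the ordinary differential equations, we are left with $2n+1$ scalar unknowns: two for each edge, and $c$. The continuity and Kirchhoff conditions give $\sum_i\sharp\mA_i=2n$ linear equations, and $\med w=0$ gives one more. By Lemma~\ref{lem:estimate}, every solution satisfies $\|w\|_{C^2(\G)}\le C_1\|g\|_\infty$ and $|c|=|\med{\lambda w+c}|\le\|g\|_\infty$. In particular this square system has a trivial kernel, so it is uniquely solvable. We obtain a bounded linear operator $S:PC(\G)\to C^2(\G)$, $Sg=w$.

The map $\Phi(z)=-S\big(H(\cdot,\partial z)+F\big)$ from $C^1(\G)$ to itself is continuous, and it is compact by the Arzel\`a-Ascoli theorem. If $w=t\Phi(w)$ with $t\in[0,1]$, then $w$ satisfies \eqref{eq:Kir}, $\med w=0$ and \eqref{eq:ineq} with $\delta=K+K_F$ and some $c$. Hence $\|w\|_{C^2(\G)}\le C_1(K+K_F)$. By the Leray-Schauder theorem \cite[Theorem 11.3]{gt}, a continuous compact map $\Phi$ of a Banach space into itself has a fixed point whenever the solutions of $w=t\Phi(w)$, $t\in[0,1]$, form a bounded set. This fixed point, with the corresponding $c$, is the required solution.
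\end{proof}

\end{document}
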